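\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theo]{Setup}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\chr}{\operatorname{chr}_1}

\title{Colouring $1$-embedded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $1$-chromatic number of all but finitely many closed surfaces, which settles for large genus a problem going back to Ringel in 1981. His upper bound is exact for eleven twelfths of all surfaces, and is too large by one for the rest. We also find the crossing number of $K_n$ on the orientable surface of genus $g$ for $(1/16+o(1))n^2 \le g \le (1/12-o(1))n^2$. The proof shares its broad outline with the template method by which Keevash completes approximate designs.
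\end{abstract}
\maketitle

\section{Introduction}

How many colours are needed for a graph that can be drawn on a closed surface $S$ with each edge crossed at most once? Such a drawing is a \emph{$1$-embedding}, and the largest chromatic number of a simple graph that has one is the \emph{$1$-chromatic number} $\chr(S)$. Without crossings, the answer is given by the Map Colour Theorem of Ringel and Youngs \cite{RY}. Ringel \cite{R1} posed the question for the sphere, where Borodin \cite{B} showed that the answer is $6$. For any other surface, of Euler characteristic $\chi$, Ringel \cite{R2} proved
\[ \chr(S) \le R(S) := \left\lfloor \tfrac12 \left( 9+\sqrt{81-32\chi} \right) \right\rfloor, \]
with equality for the torus and the Klein bottle. Schumacher \cite{Sch} showed that equality fails for the projective plane. The strongest general results that we know are due to Korzhik. He proved $\chr(S) \ge R(S)-10$ for all $S$ \cite{Ko1} and gave an infinite family of surfaces with $\chr(S)=R(S)$ \cite{Ko2}. For non-orientable surfaces of large genus he narrowed the gap to $1$, and showed that the bound is attained for a positive proportion of them \cite{Ko3}.

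We determine $\chr(S)$ for every surface of sufficiently large genus, orientable or not. It equals $R(S)$ unless a parity obstruction applies, in which case it equals $R(S)-1$. The obstruction is elementary, and we claim no priority for it. The work lies in showing that there is no other.

The proof shares its broad outline with that of Keevash \cite{K}. One sets aside a template with many local modifications built in, covers almost everything else at random, and then uses an integral relaxation to decide which modifications remove the error. On a surface, the faces at each vertex must also fit together in a single cycle. We therefore build a template whose modifications preserve this property. In doing so we borrow the transformers of Barber, K\"uhn, Lo and Osthus \cite{BKLO}, and the idea of Delcourt and Postle \cite{DP} that a sparse family of pieces can decompose every possible leftover. Random matchings were used earlier to estimate the genus of graphs \cite{AG,RT,JM}, with errors that are too large for the present problem.

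The next section states the results and reduces them to a construction, which is completed in Sections \ref{sec:int}--\ref{sec:nibble}. Section \ref{sec:cr} gives the application to crossing numbers, and we end with some questions left open.

\section{Crossed maps}

Let $S$ be a closed connected surface of Euler characteristic $\chi$. The \emph{slack} of $n$ in $S$ is
\[ s = s(n,S) = 4(n-\chi)-\tbinom n2 . \]
We call $(n,S)$ \emph{admissible} if either
\begin{itemize}
\item $n$ is odd, $s \ge 0$ and $s \ne 1$, or
\item $n$ is even and $s \ge n/6$.
\end{itemize}
A \emph{crossed map} of $K_n$ in $S$ is a cellular embedding of a spanning subgraph $G$ of $K_n$ whose faces are bounded by cycles of length $3$ or $4$, such that the diagonals of the quadrilateral faces are precisely the pairs outside $G$, each occurring once. Drawing every diagonal inside its face gives a $1$-embedding of $K_n$.

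\begin{theo} \label{maps}
For every $\varepsilon>0$ there is $n_0$ such that if $n \ge n_0$, the pair $(n,S)$ is admissible and $s \le (1/6-\varepsilon)n^2$, then $K_n$ has a crossed map in $S$.
\end{theo}

We identify a graph with its set of edges, and write $G(v)$ for the neighbourhood of $v$. A graph is \emph{even} if all its degrees are even. For basic facts on embeddings we refer to \cite{MT}.

\subsection{The $1$-chromatic number}

Our solution of Ringel's problem is as follows.

\begin{theo} \label{main}
There is $n_1$ such that the following hold for $n \ge n_1$ and every closed connected surface $S$.
\begin{itemize}
\item[(i)] $K_n$ has a $1$-embedding in $S$ if and only if $(n,S)$ is admissible.
\item[(ii)] If $R(S)=n$ then $\chr(S)=n$ when $(n,S)$ is admissible, and $\chr(S)=n-1$ otherwise.
\end{itemize}
\end{theo}

Note that $R(S)$ is the largest $n$ with $s(n,S) \ge 0$, and that
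\begin{equation} \label{step}
s(n+1,S)=s(n,S)-(n-4).
\end{equation}
As $S$ runs through the surfaces with $R(S)=n$, the slack runs through $[0,n-5]$, in steps of $8$ for orientable surfaces and $4$ for non-orientable ones. So in both classes, ordered by genus, the surfaces with $\chr(S)<R(S)$ have density $\frac12 \cdot \frac16=\frac1{12}$.

\begin{lemma} \label{obstruction}
Let $H$ be a connected graph on $N$ vertices with minimum degree at least $3$ that has a $1$-embedding in $S$, and let $\sigma=4(N-\chi)-|H|$. Then $\sigma \ge 0$, and $H$ has at most $6\sigma$ vertices of odd degree. If $H$ is even then $\sigma \ne 1$.
\end{lemma}

\nib{Proof.}
If two edges with a common end cross, we can remove the crossing by exchanging their initial segments, so assume that this does not happen. Regard the $c$ crossings as new vertices. This gives a simple graph with $N+c$ vertices and $|H|+2c$ edges, in which no two crossings are adjacent. Capping its facial walks with discs gives a cellular embedding in a surface of Euler characteristic $\chi' \ge \chi$.

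A face of length $\ell \ge 3$ has $x \le \ell/2$ corners at crossings, and we define its \emph{defect} to be $3\ell-8-x$. A triangle has defect $1-x \in \{0,1\}$. Every longer face has defect at least $2$, with equality only if $\ell=4$ and $x=2$. There are $\chi'-N+|H|+c$ faces, so the total defect is
\[ 6(|H|+2c)-8(\chi'-N+|H|+c)-4c = 2\sigma-8(\chi'-\chi). \]
In particular $\sigma \ge 0$.

Call a corner at a vertex of $H$ \emph{bad} if its two edges are both crossed or both uncrossed. The number of bad corners at a vertex has the same parity as its degree. A face of defect $0$ has no bad corner. A face of defect $d>0$ has at most $\ell-x \le 3d$ bad corners. This proves the second assertion.

Now suppose that $H$ is even and $\sigma=1$. Then the total defect is $2$, and there are two cases. In the first, the bad corners are the six corners of two triangles without crossings. By parity these triangles have the same vertices, which must then have degree $2$, a contradiction. In the second, there are just two bad corners, both in a face with $\ell=4$ and $x=2$. By parity they are at the same vertex. This vertex is then joined twice to a crossing, again a contradiction. \qed

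\medskip

\nib{Proof of Theorem \ref{main}.}
Necessity in (i) is Lemma \ref{obstruction}. Sufficiency follows from Theorem \ref{maps} if $s \le n^2/10$. Otherwise $S$ is obtained by adding handles or crosscaps to a surface $S'$ with $n \le s(n,S') \le n^2/10$, and a $1$-embedding in $S'$ gives one in $S$.

For (ii), we have $s(n-1,S) \ge n-5$ by \eqref{step}, so $(n-1,S)$ is admissible. Thus (i) gives the lower bounds. For the upper bounds, suppose that an $r$-critical graph $H$ with $r \ge n$ has a $1$-embedding in $S$. It is connected, has $N \ge r$ vertices, and has minimum degree at least $r-1$. By Lemma \ref{obstruction},
\[ 0 \le 4(N-\chi)-(r-1)N/2 = s(r,S)-(N-r)(r-9)/2 . \]
Hence $r=n$, and either $H=K_n$ or $s(n,S) \ge (n-9)/2$. In both cases $(n,S)$ is admissible. \qed

\subsection{Strategy}

We now begin the proof of Theorem \ref{maps}. Let $V=V(K_n)$ and put
\[ t=2s, \qquad q=n^{-10^{-6}}, \qquad \delta=q^{200}=n^{-1/5000}. \]
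Let $k=0$ if $S$ is orientable. Otherwise choose $k \in \{1,2\}$ with $k \equiv \chi \pmod 2$. Implicit constants depend only on $\varepsilon$, and \emph{whp} means with failure probability $\exp(-n^{\Omega(1)})$. A graph is \emph{$\theta$-bounded} if its degrees are at most $\theta n$. It is \emph{divisible} if it is even and its number of edges is a multiple of $8$.

A \emph{face} will be a directed cycle of length $3$, $4$ or $6$, called a triangle, square or hexagon. Its \emph{chords} are the pairs of its vertices that are not consecutive. Its \emph{support} is the set of all pairs of its vertices. A set $\Pi$ of faces is \emph{proper} if no arc is used twice and no chord of one face lies in the support of another. We write $\supp \Pi$ for the union of the supports.

The \emph{link} of $\Pi$ at $v$ is the digraph with an arc $u \to w$ for each corner $u \to v \to w$ of a face. If $\Pi$ is proper then each link is a disjoint union of paths and cycles. A proper set is \emph{closed} if the link at every vertex is a single cycle. Gluing its faces along their sides then gives an oriented closed surface, possibly disconnected. A proper set is a \emph{patch} if no link contains a cycle. The \emph{boundary} of a patch consists of its arcs whose reverses are not used.

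Two patches are \emph{equivalent} if they have the same boundary and, at every vertex, their link paths have the same pairs of ends. We will use three immediate consequences of these definitions.
\begin{itemize}
\item[(P1)] A union of patches with disjoint supports is a patch. Replacing each by an equivalent patch, again with disjoint supports, gives an equivalent union.
\item[(P2)] Patches and equivalence are preserved by reversing all faces. They are also preserved by any map of the vertices that sends the pairs in the supports to distinct pairs.
\item[(P3)] Suppose a closed set $\Sigma$ contains a patch $\Pi$. If $\Pi'$ is equivalent to $\Pi$ and $\supp \Pi' \sm \supp \Pi$ is disjoint from $\supp \Sigma$, then $(\Sigma \sm \Pi) \cup \Pi'$ is closed.
\end{itemize}

The plan, laid out as in \cite{K}, is to achieve the following.

\begin{setup} \label{setup}
There are graphs $X \subseteq X^+$ and $A$ on $V$, a family $\mc P$ of subgraphs of $X^+ \cup A$, and a patch $\Pi_0$ on $V$ with these properties.
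\begin{description}
\item[Template] $\Pi_0$ is a union of patches of bounded size with disjoint supports, called its \emph{parts}, and it has exactly $k$ hexagons. Some parts are single squares called \emph{anchors}, and $X^+$ consists of $X$ and their chords. The graphs $\supp \Pi_0$, $X$ and $A$ are disjoint and $O(q^{1/2})$-bounded. We call all other pairs \emph{free}.
\item[Nibble] After reversing some parts, we can add squares and triangles to $\Pi_0$, using no pair of $A$, to obtain a patch $\Pi_1$ with exactly $t$ triangles. The number of triangles at each vertex is congruent to $n-1$ modulo $2$. The boundary of $\Pi_1$, the set of free pairs outside $\supp \Pi_1$, and $X \cap \supp \Pi_1$ are all $O(q^{188})$-bounded.
\item[Cover] There is a closed set $\Sigma$ on $V$ with the same triangles and hexagons as $\Pi_1$, containing all parts except some anchors, such that $\supp \Sigma=K_n \sm (A \cup L)$ for some $L \subseteq X^+$.
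\item[Pieces] If $L \subseteq X^+$ and $A \cup L$ is divisible, then $A \cup L$ is a disjoint union of members of $\mc P$.
\item[Completion] Each $P \in \mc P$ has its own part $\Pi_P$, which consists of squares and is not an anchor. It is equivalent to a patch of squares whose support is the disjoint union of $\supp \Pi_P$ and $P$.
\end{description}
\end{setup}

To see that this suffices, let $\Sigma$ have $c$ squares and Euler characteristic $\chi'$. As $\Sigma$ is oriented, $\chi'$ is even. A vertex lying in $t_v$ triangles, $c_v$ squares and $k_v$ hexagons has degree $t_v+2c_v+4k_v$ in $\supp \Sigma$. Thus $A \cup L$ is even, and $|\supp \Sigma|=3t/2+4c+12k$. Euler's formula gives $n-\chi'=t/2+c+2k$. Since $\binom n2=4(n-\chi)-t/2$, we obtain
\begin{equation} \label{euler}
\tbinom n2-|\supp \Sigma| = 4(\chi'-\chi-k).
\end{equation}
So $A \cup L$ is divisible, and we can partition it by \textbf{Pieces}. For each piece $P$ in the partition we replace $\Pi_P$ as in \textbf{Completion}. By (P3) the result is closed. Its support is $K_n$, so it is connected, and by the calculation for \eqref{euler} its Euler characteristic is $\chi+k$.

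Finally, replace each hexagon $u_0 \dots u_5$ by the three quadrilaterals $u_iu_{i+1}u_{i+4}u_{i+3}$, $i=0,1,2$, with indices modulo $6$. These form a M\"obius band. Their inner sides are the three long chords of the hexagon, and their diagonals are the six short chords. Each replacement adds a crosscap, so we obtain a crossed map of $K_n$ in $S$.

\subsection{Template} \label{sec:template}

All of our greedy choices are made by the next lemma.

\begin{lemma} \label{greedy}
Fix $h$, and suppose $1/n \le \theta=o(\omega^2)$. Let $H$ be a graph on $V$ in which any set of at most $h$ vertices has at least $\omega n$ common neighbours. Let $J$ be a graph on a disjoint union $V \cup W$, with $V$ independent and $|W| \le \theta n^2$. Suppose that its degrees are at most $h$ on $W$ and at most $\theta n$ on $V$.

Then there is $\psi:V \cup W \to V$, fixing $V$, that maps the edges of $J$ to distinct edges of $H$. Moreover, each vertex has $O(\theta n/\omega)$ preimages, and $\psi(J)$ is $O(\theta/\omega)$-bounded.
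\end{lemma}

\nib{Proof.}
We map the vertices of $W$ in turn, using each image at most $2\theta n/\omega+1$ times. The graph of used edges then stays $O(\theta/\omega)$-bounded. For the next vertex $w$, consider the common neighbours in $H$ of the images of its mapped neighbours. Discard any that is joined to one of these images by a used edge. Also discard the images of the at most $h^2$ mapped vertices that share a neighbour in $W$ with $w$. At least $\omega n/2$ candidates remain, so one of them has been used at most $2\theta n/\omega$ times, and we choose it. The second rule ensures that the mapped neighbours of each vertex of $W$ have distinct images, so the new edges are distinct. \qed

\medskip

When $H$ is the complement of an $o(1)$-bounded graph we can take $\omega=1/2$. We then say that we \emph{place $J$ on unused pairs}.

For even $m \ge 4$, take a simple cubic graph on $m$ vertices. Regard its edges as points and its vertices as triples of points. This gives a family $\mc D_m$ of $m$ edge-disjoint triangles in which every point lies in exactly two triangles.

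\medskip

\emph{Step 1: fixed faces.} If $t>qn^2$ or $n$ is odd, let $\mc T_0=\emptyset$. Otherwise let $\mc T_0$ be a spanning vertex-disjoint union of triangles and $j$ windmills, where a windmill consists of three triangles on seven vertices with one common vertex. This is possible for $0 \le j \le 5$ with $j \equiv n \pmod 3$. Every vertex then lies in an odd number of triangles, and $|\mc T_0|=(n+2j)/3$. The two possible values of $|\mc T_0|$ are the two smallest even integers that are at least $n/3$. So by admissibility, whenever $t \le qn^2$ we can arrange
\[ t-|\mc T_0| \in \{0,4,6,8,\dots\}. \]
Choose also $k$ hexagons whose supports are disjoint from each other and from $\mc T_0$.

\medskip

\emph{Step 2: anchors and reserve.} For each $v \in V$, place $\lceil qn \rceil$ copies of $K_4$ containing $v$ on unused pairs, and call $v$ their \emph{root}. Their union is $O(q)$-bounded. Next form $X$ by including each pair not used in Step 1 independently with probability $q$. Discard every $K_4$ that has a pair in $X$. Make each remaining $K_4$ into a square, and let these squares be the anchors. Then whp:
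\begin{itemize}
\item[(X1)] $X$ is $2q$-bounded, and any set of at most $12$ vertices has at least $q^{12}n/2$ common neighbours in $X$.
\item[(X2)] For distinct $v,a,b,c$, at least $q^{10}n/2$ anchors with root $v$ have their other three vertices in $X(a) \cap X(b) \cap X(c)$.
\end{itemize}
Both follow from the Chernoff bound. For (X2), note that the copies of $K_4$ with root $v$ are disjoint apart from $v$. All but $O(1)$ of them qualify independently with probability $q^9(1-q)^6$. We fix such an $X$.

\medskip

\emph{Step 3: further triangles.} If $t \le qn^2$ and $m=t-|\mc T_0|>0$, place $\mc D_m$ on unused pairs. Its image is $O(q)$-bounded. Thus when $t \le qn^2$ we already have $t$ triangles with the parities required in \textbf{Nibble}. When $t>qn^2$ we have none.

\medskip

Each face chosen so far, directed arbitrarily, is a part of $\Pi_0$. We construct $A$ and $\mc P$ in Section \ref{sec:int}, and the remaining parts in Section \ref{sec:completion}.

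\subsection{Cover}

\begin{lemma}
\textbf{Cover} follows from \textbf{Template}, \textbf{Nibble}, (X1) and (X2).
\end{lemma}

\nib{Proof.}
We first close up the surface using extra vertices, and then merge each of these into a vertex of $V$.

\medskip

\emph{Step 1: gaps.} Let $G_1$ consist of the sides of the faces of $\Pi_1$ and the free pairs outside $\supp \Pi_1$. At each vertex $v$, extend the link paths of $\Pi_1$ to a single cycle on $G_1(v)$. This rotation system defines an oriented embedding of $G_1$. Its facial walks are the faces of $\Pi_1$ and some further closed walks, which we call \emph{gaps}.

By \textbf{Nibble}, the gaps have $O(q^{188}n)$ corners at each vertex. Every vertex lies in an anchor, so it has degree at least $2$ in $G_1$. Hence any three consecutive vertices of a gap are distinct. The total length of the facial walks is even and $t$ is even, so the number of gaps of odd length is even.

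\medskip

\emph{Step 2: filling.} To \emph{collar} a gap $v_1 \dots v_\ell$, we add new vertices $w_1,\dots,w_\ell$ and the squares $v_iv_{i+1}w_{i+1}w_i$, with indices modulo $\ell$. This leaves the gap $w_1 \dots w_\ell$. We call $v_iv_{i+1}w_{i+1}w_i$ the \emph{home square} of $w_i$.

Collar every gap. Pair up the resulting odd gaps, and join the two gaps of each pair by a new edge. This merges them into one even gap and keeps the embedding oriented. Now collar every gap again. Fill each remaining gap $w_1 \dots w_\ell$ with the squares $w_iw_{i+1}w_{\ell-i}w_{\ell+1-i}$ for $1 \le i<\ell/2$.

Let $W$ be the set of new vertices. We have built a closed set on $V \cup W$; it is proper because $v_{i-1},v_i,v_{i+1}$ are distinct in each collar. Let $J$ consist of the pairs in its support that meet $W$. Its degrees are at most $12$ on $W$ and $O(q^{188}n)$ on $V$, and $|W|=O(q^{188}n^2)$. By (X1), Lemma \ref{greedy} applies with $H=X \sm \supp \Pi_1$ and $\omega=q^{12}/3$. We obtain $\psi$ such that $\psi(J)$ is $O(q^{176})$-bounded and each vertex has $O(q^{176}n)$ preimages.

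\medskip

\emph{Step 3: merging.} We remove the vertices of $W$ one at a time, always keeping a closed set whose support is mapped injectively by $\psi$. Let $w \in W$ have home square $wacb$, and let $v=\psi(w)$. Choose a surviving anchor $va'c'b'$ with root $v$ such that all nine pairs between $\{\psi(a),\psi(b),\psi(c)\}$ and $\{a',b',c'\}$ lie in $X$ and have never been used. Identify $w$ with $v$, and replace these two squares by
\[ cbva', \qquad c'b'va, \qquad aca'c'. \]

All eight old arcs are kept. The new sides $ca'$ and $ac'$ are each used in both directions. The chords are now $cv$, $c'v$, $ba'$, $b'a$, $aa'$ and $cc'$. At $v$, the link arcs $b \to a$ and $b' \to a'$ become $b \to a'$ and $b' \to a$, so the link cycles of $w$ and $v$ become one cycle. At each of $a,c,a',c'$ one link arc is subdivided, and the links at $b,b'$ are unchanged. So we again have a closed set. The only pairs released are $\psi(a)\psi(b) \in X$ and $a'b' \in X^+$. No other home square is destroyed.

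It remains to show that the anchor can always be chosen. Call a vertex \emph{heavy} once it has been a non-root vertex of at least $q^{90}n$ consumed anchors. We only choose anchors with no heavy non-root vertex. There are at most $3|W|/(q^{90}n)=O(q^{98}n)$ heavy vertices. Each vertex of $V$ lies in the images of $O(q^{176}n)$ home squares, so the used pairs of $X$ always form an $O(q^{90})$-bounded graph. Also, $O(q^{176}n)$ anchors with root $v$ are consumed in all. As the anchors with root $v$ are disjoint apart from $v$, only $O(q^{90}n)$ of them are excluded, whereas (X2) offers $q^{10}n/2$.

At the end we have a closed set $\Sigma$ on $V$. Its support avoids $A$ and contains every pair outside $A \cup X^+$. Among the faces of $\Pi_1$, only anchors have been removed. \qed

\section{Integral relaxations} \label{sec:int}

Here we construct $A$ and $\mc P$, and prove \textbf{Pieces}. We first solve a relaxed problem, in which graphs are added as vectors modulo $2$.

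\begin{lemma} \label{generate}
There is a family $\mc C$ of $O(qn^2)$ even graphs on $V$, each with at most four edges, such that every vertex lies in $O(q^{1/2}n)$ of them and every even subgraph of $X^+$ is a sum modulo $2$ of members of $\mc C$.
\end{lemma}

\nib{Proof.}
Partition $V$ into $m=\lceil q^{1/2}n \rceil$ classes of size $O(q^{-1/2})$. Choose a leader in each class, and call the leaders $u_1,\dots,u_m$. Let $\pi(v)$ be the leader of the class of $v$. Let $\mc C$ consist of the triangles $u_iu_{j-1}u_j$ for $i<j-1$, together with the nonzero sums
\[ C_{uv}=uv+v\pi(v)+\pi(v)\pi(u)+\pi(u)u \qquad (uv \in X^+), \]
where loops are omitted. The stated bounds hold because $X^+$ is $O(q)$-bounded.

Let $L \subseteq X^+$ be even. Adding $C_{uv}$ for every $uv \in L$ gives an even graph consisting of pairs of leaders and pairs $v\pi(v)$. By adding triangles we can remove the pairs $u_iu_j$ with $j-i \ge 2$, in decreasing order of $j-i$. What remains is an even subgraph of a tree, so it is empty. \qed

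\medskip

To turn such sums into partitions, fix an order on $\mc C$. For each pair $f=uv$, list the members of $\mc C$ that contain $f$. For any two members that are consecutive in this list, create a \emph{wire}: two paths of length $2$ from $u$ to $v$, with new middle vertices. For any two members that are consecutive in $\mc C$, create a \emph{counter}: seven disjoint triangles on new vertices.

Place all wires and counters on unused pairs, and let $A$ be their union. Then $A$ is even and $O(q^{1/2})$-bounded.

For $C \in \mc C$, let $G_C$ consist of the wires and counters created for $C$, together with the pairs of $X^+$ whose lists begin with $C$. Then $|G_C| \le 32+42+4=78$, and each pair lies in at most two of these graphs. Let $\mc P$ consist of all nonempty divisible subgraphs of the graphs $G_C$. Thus $|\mc P|=O(qn^2)$, and each vertex lies in $O(q^{1/2}n)$ members of $\mc P$.

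\begin{lemma}
$A$ and $\mc P$ satisfy \textbf{Pieces}.
\end{lemma}

\nib{Proof.}
Suppose that $A \cup L$ is divisible. Then $L$ is even, so it is the sum of some $\mc C' \subseteq \mc C$. We share out $A \cup L$ among the members of $\mc C$ so that each $C$ receives a divisible subgraph of $G_C$.

Consider a pair $f$ with nonempty list $C_1,\dots,C_r$; this includes every $f \in L$. The \emph{routes} for $f$ are the paths in its wires, together with $f$ itself if $f \in L$. If $f \in L$, give it to $C_1$. For $i=1,\dots,r-1$ in turn, divide the two paths of the $i$th wire between $C_i$ and $C_{i+1}$, so that $C_i$ holds an odd number of routes for $f$ exactly when $C_i \in \mc C'$. The total number of routes is odd exactly when $f \in L$, and the same is true of $|\{i: C_i \in \mc C'\}|$. So the condition also holds for $C_r$.

After doing this for every $f$, the graph held by $C$ has the same degree parities as either $C$ or the empty graph. Hence it is even.

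Now go through $\mc C$ in order. Give each member, except the last, enough triangles from the next counter to make its number of edges a multiple of $8$. Pass the other triangles of that counter to the next member. This is possible because $0,3,\dots,21$ cover all residues modulo $8$. The last member also holds a multiple of $8$ edges, since $8$ divides $|A \cup L|$. \qed

\section{Completion} \label{sec:completion}

We now construct the local modifications, which play the role of the shuffles in \cite{K}. Let $P$ and $P'$ be graphs. An \emph{exchanger} for $P$ and $P'$ is a pair of equivalent patches of squares, with supports $B \cup P$ and $B \cup P'$, such that every pair of $B$ contains a vertex outside $V(P) \cup V(P')$. We call such vertices \emph{private}, and always give different exchangers disjoint sets of new private vertices. We say that the exchanger \emph{takes} $P$ or $P'$, according to which patch we use. Our goal is an exchanger for $P$ and $\emptyset$ whenever $P$ is divisible.

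\subsection{Moving a vertex}

\begin{lemma} \label{cherry}
For distinct vertices $x,x',u,v$ there is an exchanger for $\{xu,xv\}$ and $\{x'u,x'v\}$.
\end{lemma}

\nib{Proof.}
The \emph{fan} with centre $z$ and rim $r_0,\dots,r_{2m}$ consists of the squares $zr_{2i}r_{2i+1}r_{2i+2}$ for $0 \le i<m$. Its support contains all pairs $zr_i$. Its other pairs are at distance $1$ or $2$ along the rim.

Let $p$ be a large prime. For $j=1,\dots,4$, let $\rho_j$ be the sequence $(\alpha_j+i\gamma_j : 0 \le i<p)$ in $\mathbb Z_p$. Its first term is $\alpha_j$, and its last term is $\beta_j=\alpha_j-\gamma_j$. Choose the $\alpha_j$ and $\gamma_j$ so that
\begin{itemize}
\item the sixteen elements $\pm\gamma_j,\pm2\gamma_j$ are distinct,
\item the sixteen elements occurring as the first two or last two terms of the $\rho_j$ are distinct,
\item none of $\alpha_1-\beta_2$, $\alpha_2-\beta_1$, $\alpha_3-\beta_4$, $\alpha_4-\beta_3$ equals any $\pm\gamma_j$ or $\pm2\gamma_j$.
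\end{itemize}
Each way of failing is a nontrivial linear equation, so a random choice works with probability $1-O(1/p)$. Insert $u$ and $v$ into $\rho_1$ after its fifth and tenth terms.

Take further vertices $y,y',a,b,z_1,\dots,z_4$. Let $\Pi$ consist of the four fans with centres $x,y,x',y'$ and respective rims
\[ (a,\rho_1,b), \quad (b,\rho_2,a), \quad (a,\rho_3,b), \quad (b,\rho_4,a), \]
together with the four squares
\[ \alpha_1 a \beta_2 z_1, \quad \alpha_2 b \beta_1 z_2, \quad \alpha_3 a \beta_4 z_3, \quad \alpha_4 b \beta_3 z_4 . \]
Each rim has an odd number of vertices, as required. By the three conditions, the only pairs lying in two squares are the inner spokes of the fans and the eight rim edges at $a$ and $b$. Each of these is used as a side once in each direction. So $\Pi$ is proper. Its link paths are as follows.
\begin{itemize}
\item At each of $x,x'$ there is one path, from $b$ to $a$.
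\item At each of $y,y'$ there is one path, from $a$ to $b$.
\item At $a$ they are $x \to \alpha_1 \to \beta_2 \to y$ and $x' \to \alpha_3 \to \beta_4 \to y'$.
\item At $b$ they are $y \to \alpha_2 \to \beta_1 \to x$ and $y' \to \alpha_4 \to \beta_3 \to x'$.
\item At any other vertex, the link consists of paths with at most two arcs, none of which starts or ends at a centre.
\end{itemize}

Thus $\Pi$ is a patch. Its boundary and the ends of its link paths are invariant under the permutation $(x\,x')(y\,y')$, so the image $\Pi'$ of $\Pi$ under this permutation is equivalent to $\Pi$. In $\supp \Pi$, each centre is paired with all of $\mathbb Z_p \cup \{a,b\}$, and the only other pairs at centres are $xu$ and $xv$. So $\supp \Pi'$ is obtained from $\supp \Pi$ by replacing these two pairs by $x'u$ and $x'v$. No other pair inside $\{x,x',u,v\}$ occurs. \qed

\subsection{Exchanging even graphs}

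The next argument follows the pattern of the transformer construction in \cite{BKLO}.

\begin{lemma} \label{transform}
Any two even graphs $P,P'$ with $|P|=|P'|$ have an exchanger.
\end{lemma}

\nib{Proof.}
Let $D$ be a vertex-disjoint union of cycles. Call $P$ a \emph{quotient} of $D$ if some homomorphism $\phi:D \to P$ is bijective on edges. Suppose first that $P$ and $P'$ are vertex-disjoint quotients of the same $D$, which we put on new vertices.

Move the vertices $w$ of $D$ one at a time from position $\phi(w)$ to position $w$. The two neighbours of $w$ always have distinct positions, so each move has an exchanger by Lemma \ref{cherry}. An edge $ww'$ of $D$, with $w$ moved first, takes the successive positions $\phi(w)\phi(w')$, $w\phi(w')$ and $ww'$. The middle positions of different edges are distinct; let $I$ be the graph that they form. If every exchanger takes its two old pairs, then together they take $P \cup I$. If every exchanger takes its two new pairs, then together they take $I \cup D$. In both cases no pair is taken twice.

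Do the same for $P'$, obtaining a graph $I'$ disjoint from $I$. The two families can take $P \cup I$ and $I' \cup D$ respectively, or they can take $I \cup D$ and $P' \cup I'$. By (P1) they form an exchanger for $P$ and $P'$.

In general, decompose $P$ into cycles. Let $Q$ consist of cycles of the same lengths on new vertices, disjoint except for one vertex common to all of them. Define $Q'$ from $P'$ in the same way. The special case applies to $P,Q$ and to $Q',P'$. It also applies to $Q,Q'$, as both are quotients of a single cycle. The three exchangers can take $P,Q,Q'$ respectively, or they can take $Q,Q',P'$. So together they form the required exchanger. \qed

\subsection{Adding handles}

\begin{lemma} \label{switch}
If $P$ is divisible then there is an exchanger for $P$ and $\emptyset$.
\end{lemma}

\nib{Proof.}
The two squares $a_0a_1a_2a_3$ and $b_3b_2b_1b_0$ form a patch equivalent to the tube $\{a_ia_{i+1}b_{i+1}b_i : i \in \mathbb Z_4\}$. Apart from the common boundary, the support of the first patch is a perfect matching on these eight vertices, and that of the second is a cubic graph disjoint from this matching.

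Let $|P|=8m$, and take $m$ disjoint copies of this configuration on new vertices. Write $Q_1$ for the union of the matchings and $Q_2$ for the union of the cubic graphs, so $|Q_1|=4m$ and $|Q_2|=12m$. Form $Y$ by joining the ends of each edge of $Q_1$ by a path of length $2$ through a new vertex. Then $P \cup Q_1 \cup Y$ and $Q_2 \cup Y$ are even graphs of the same size, so they have an exchanger by Lemma \ref{transform}.

Let this exchanger take $P \cup Q_1 \cup Y$ while we use the tubes, or take $Q_2 \cup Y$ while we use the pairs of squares. By (P1) these are equivalent patches. Their supports differ by exactly $P$, and no other pair in them lies inside $V(P)$. \qed

\medskip

For each $P \in \mc P$, take an exchanger from Lemma \ref{switch}, with supports $B_P$ and $B_P \cup P$. These can be chosen of bounded size, as $|P| \le 78$. Place the union of the graphs $B_P$ on unused pairs, with the private vertices playing the role of $W$ in Lemma \ref{greedy}. The image is $O(q^{1/2})$-bounded. Let $\Pi_P$ be the image of the patch with support $B_P$, and add it to $\Pi_0$ as a part. By (P1) and (P2) we now have \textbf{Template} and \textbf{Completion}, and both remain true if any parts are reversed.

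\section{Random faces} \label{sec:nibble}

It remains to prove \textbf{Nibble}. We use the following special case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}. For a function $g$ on the edges of a hypergraph, $g(N)$ denotes its sum over a set $N$ of edges.

\begin{theo} \label{egj}
Let $\Delta$ be sufficiently large. Let $\mc H$ be a $6$-uniform hypergraph with at most $\Delta^{10}$ edges, degrees at most $\Delta$ and codegrees at most $\Delta^{1/2}$. Suppose we are given at most $\Delta^{10}$ functions $g:\mc H \to [0,3]$, each with $g(\mc H) \ge 3\Delta^{3/2}$. Then $\mc H$ has a matching $N$ with $g(N)=(1 \pm \Delta^{-1/3600})g(\mc H)/\Delta$ for all of these $g$.
\end{theo}

Let $G$ be the graph of free pairs, and let $F$ be the graph underlying the boundary of $\Pi_0$. Put $\beta=q^{1/2}$, so that $K_n \sm G$ is $O(\beta)$-bounded. Let $\tau=0$ if $t \le qn^2$, and $\tau=t-\delta n^2$ otherwise.

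\medskip

\emph{Step 1: a fractional solution.} In this step faces are undirected. We give non-negative weights to squares and triangles. Write $a(e)$ for the total weight of faces having $e$ as a side, and $b(e)$ for the total weight of those having $e$ as a chord. We will arrange that
\begin{itemize}
\item[(W1)] each square has weight $O(n^{-2})$, each triangle has weight $O(n^{-1})$, and the triangles have total weight $\tau$;
\item[(W2)] in a face of positive weight all pairs are free, except possibly for one side in $F$;
\item[(W3)] $a(e)=1$ for $e \in F$, and $a(e)/2+b(e)=1$ for $e \in G$, with both terms $\Omega(1)$.
\end{itemize}

For each $e \in F$, spread weight $1$ evenly over the $\Theta(n^2)$ squares that have $e$ as a side and all other pairs free. A free pair lies in $O(\beta n^2)$ of these squares. So the amount $r(e)$ still needed in (W3) is $1-O(\beta)$ for each $e \in G$.

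Next we find weights $\varphi$ on the copies of $K_4$ in $G$ with sum $r(e)$ over each $e \in G$, using edge gadgets as in \cite{BKLMO}. The constant weight $\binom n2^{-1}$ has error $O(\beta)$ at each edge. Given $e$ and a $K_6$ in $G$ containing it, consider the function that gives each $K_4$ in this $K_6$ the value $1/6$, $-1/6$ or $1/2$, according as it contains two, one or no ends of $e$. This function sums to $1$ over $e$ and to $0$ over every other edge. We correct the error at $e$ by adding a multiple of the average of these functions over the $\Theta(n^4)$ choices of $K_6$. Each $K_4$ lies in $O(n^2)$ copies of $K_6$, so all the corrections together change its weight by $O(\beta n^{-2})$. Thus $\varphi$ is positive and $O(n^{-2})$.

Now for each copy $K$ of $K_4$, add weight $(1-\lambda)\varphi(K)/2$ to each of its three squares and $\lambda\varphi(K)$ to each of its four triangles. For each $e \in K$ this adds $(1+\lambda)\varphi(K)/2$ to $a(e)/2$ and $(1-\lambda)\varphi(K)/2$ to $b(e)$. The triangles have total weight
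\[ \tfrac23 \lambda \sum_{e \in G} r(e)=(1+o(1))\lambda n^2/3 . \]
As $\tau \le (1/3-2\varepsilon)n^2$, we can make this equal to $\tau$ with $0 \le \lambda \le 1-5\varepsilon$. This gives (W1)--(W3). For a directed face $f$, let $w(f)$ be half the weight of the underlying undirected face.

\medskip

\emph{Step 2: roles and labels.} Let $M=\lceil n^{1/100} \rceil$. Make the following choices independently.
\begin{itemize}
\item Reverse each part of $\Pi_0$ with probability $1/2$. For each $e \in F$, the arc on $e$ that is then unused by $\Pi_0$ is an \emph{element}.
\item For each $e \in G$, with probability $a(e)/2$ let both arcs on $e$ be elements. Otherwise let $e$ be an element, to be used as a chord.
\item For each $v$ and each $u \in G(v)$, choose a label $\ell_v(u)$ uniformly from $\{1,\dots,M\}$.
\item For each link path of $\Pi_0$ at a vertex $v$, with ends $u$ and $u'$, choose a common label $\ell_v(u)=\ell_v(u')$ uniformly from $\{1,\dots,M\}$.
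\end{itemize}
Let $p_z$ be the probability that an arc or chord $z$ is an element. By (W3), for each possible element $z$ we have $p_z=\Omega(1)$, and $p_z$ equals the total weight $w(f)$ of the faces $f$ that use $z$.

Call a face of positive weight \emph{available} if all its arcs and chords are elements, and $\ell_v(u')=\ell_v(u)+1$ at each of its corners $u \to v \to u'$. If $f$ is available and has length $j$, put
\[ w^*(f)=M^j w(f) \prod_z p_z^{-1}, \]
where $z$ runs over its arcs and chords. Otherwise put $w^*(f)=0$. For an element $z$, let $d^*(z)$ be the total of $w^*(f)$ over the faces using $z$. Call $z$ \emph{extreme} if it is an arc $u \to v$ for which $\ell_u(v)$ or $\ell_v(u)$ lies in $\{1,M\}$.

Group the random choices into one variable for each part and one for each free pair. These variables are independent, and each concerns $O(1)$ pairs. By (W2), the pairs of a face of positive weight belong to different variables.

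Fix an element $z$ on a pair $e$, and condition on the variable of $e$. A corner whose two labels are still random passes the label test with probability $(M-1)/M^2$. A corner with one label fixed passes with probability at most $1/M$, with equality if $z$ is not extreme. So the conditional mean of $d^*(z)$ is at most $1$, and it is at least $(1-1/M)^4$ if $z$ is not extreme.

There are $O(n)$ other variables that concern a pair meeting $e$, and each affects $d^*(z)$ by $O(M^4/n)$. Each of the remaining $O(n^2)$ variables affects it by $O(M^4/n^2)$. The sum of the squares of these effects is $O(M^8/n)$. By the bounded differences inequality \cite{McD}, whp every $d^*(z)$ is within $n^{-1/3}$ of its conditional mean.

The same inequality gives two further facts whp. Firstly, each vertex meets $O(n/M)$ extreme elements. Secondly, the triangles have total $w^*$-weight $(1-1/M)^3\tau \pm n^{3/2}$, as each variable affects this total by $O(M^3)$. We fix choices with all of these properties.

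\medskip

\emph{Step 3: the matching.} Let $D=n^{3/4}$ and $\Delta=(1+1/M)D$. Keep each available face $f$ independently with probability $Dw^*(f)=o(1)$. Form a hypergraph $\mc H$ on the elements, whose edges are the sets of elements used by the kept faces. Add three new dummy vertices to each triangle, so that $\mc H$ is $6$-uniform.

By the Chernoff bound, whp all degrees are at most $\Delta$, and every element that is not extreme has degree at least $(1-6/M)D$. If $\tau>0$ then whp $\mc H$ has $(1+O(1/M))\tau\Delta$ triangles. The faces using two given elements have total $w^*$-weight $O(M^4/n)$, so whp all codegrees are at most $n^{1/4}<\Delta^{1/2}$.

For $v \in V$, let $g_v(f)$ be the number of elements used by $f$ that meet $v$. If $v$ meets $m_v=\Theta(n)$ elements in all, then $g_v(\mc H) \ge (1-O(1/M))m_v\Delta$. Apply Theorem \ref{egj} to the functions $g_v$, and also to the indicator function of the triangles if $\tau>0$. Both $1/M$ and $\Delta^{-1/3600}$ are $o(\delta)$. So we obtain a matching $N$ that misses $o(\delta n)$ elements at each vertex and has $\tau+o(\delta n^2)$ triangles. If $\tau=0$ it has no triangles.

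The set $\Pi_0 \cup N$ is proper, and we claim that it is a patch. A cycle in a link would have to include a corner of $N$, since $\Pi_0$ is a patch. But the label increases across each corner of $N$, and is the same at the two ends of each link path of $\Pi_0$. So there is no such cycle.

\medskip

\emph{Step 4: the last triangles.} If $t \le qn^2$ then $\Pi_1=\Pi_0 \cup N$ satisfies \textbf{Nibble}, so suppose $t>qn^2$. Discard one triangle of $N$ if necessary, so that the number $t'$ of its triangles is even. Let $U$ be the set of vertices at which the number of triangles is not congruent to $n-1$ modulo $2$. Then $|U| \equiv 3t'+n(n-1) \equiv 0 \pmod 2$.

Pair up the vertices of $U$. For each pair $u,v$, take a copy of $\mc D_4$ on new points, and replace one point by $u$ in one of its two triangles and by $v$ in the other. Take also a copy of $\mc D_m$ on new points, where
\[ m=t-t'-2|U|=(1+o(1))\delta n^2 \]
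is even. By (X1) and Lemma \ref{greedy}, with $\theta=O(\delta)$ and $\omega=q^{12}/2$, these triangles can be mapped to edge-disjoint triangles of $X$ whose union is $O(q^{188})$-bounded. Direct them arbitrarily and add them to $\Pi_0 \cup N$. This gives a patch $\Pi_1$ with exactly $t$ triangles and the required parities.

We have now achieved Setup \ref{setup}, which proves Theorem \ref{maps} and so Theorem \ref{main}.

\section{The crossing number} \label{sec:cr}

Let $\operatorname{cr}_S(K_n)$ be the least number of crossings in a drawing of $K_n$ on $S$. Deleting one edge at each crossing leaves an embedded graph, which has at most $3(n-\chi)$ edges. This gives Kainen's bound \cite{Ka}
\begin{equation} \label{kainen}
\operatorname{cr}_S(K_n) \ge \tbinom n2-3(n-\chi).
\end{equation}
Kainen conjectured that equality holds when the genus of $S$ is just below that of $K_n$, and Sun \cite{Sun} proved this apart from small exceptions. In those cases the number of crossings is bounded. We can treat quadratically many crossings, and locate exactly where equality begins.

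\begin{theo} \label{crossing}
Let $\varepsilon>0$, let $n$ be sufficiently large, and suppose $s(n,S) \le (1/6-\varepsilon)n^2$. Then equality holds in \eqref{kainen} if and only if $(n,S)$ is admissible.
\end{theo}

\nib{Proof.}
If $(n,S)$ is admissible, take a crossed map from Theorem \ref{maps}. Deleting one diagonal at each crossing leaves a triangulation, which has exactly $3(n-\chi)$ edges. So equality holds.

Conversely, take a drawing that attains \eqref{kainen}. Suppose some edge is crossed twice. Deleting it, and then one edge at each remaining crossing, leaves an embedded graph with more than $3(n-\chi)$ edges, which is impossible. So the drawing is a $1$-embedding, and $(n,S)$ is admissible by Lemma \ref{obstruction}. \qed

\medskip

For the orientable surface of genus $g$ we have $s=8g+4n-8-\binom n2$. Thus for fixed $\varepsilon>0$ and large $n$, the crossing number of $K_n$ on this surface is exactly $\binom{n-3}{2}-6g$ whenever $n^2/16 \le g \le (1/12-\varepsilon)n^2$.

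\section{Concluding remarks}

Our argument needs $n$ to be very large, so it leaves the $1$-chromatic number of finitely many surfaces undetermined. The formula in Theorem \ref{main}(ii) does give the known values for the sphere, projective plane, torus and Klein bottle, and one may ask whether it has any exceptions. Theorem \ref{crossing} also omits the surfaces for which \eqref{kainen} predicts $o(n^2)$ crossings.

More generally, one can colour maps whose faces have length at most $d$ so that vertices on a common face receive different colours. The cases $d=3$ and $d=4$ correspond to the problems of Heawood and Ringel. For larger $d$, Euler's formula suggests the condition $\binom n2 \le d(n-\chi)$, and we expect a correction depending on $n-1$ modulo $d-2$. We have not determined it.

\end{document}
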